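# A short proof of $L^p$-generation for strongly coupled elliptic systems with unbounded coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli, Lorenzi and Mangino proved that a class of elliptic systems with unbounded coefficients, coupled in the second-order terms, generates contraction semigroups on $L^p$ for $p$ in an explicit interval around $2$, with the test functions as a core. Under further assumptions they proved analyticity and identified the domain. We derive all three results from one weighted energy computation on test functions and a short interior regularity lemma. The argument gives a larger interval of exponents. A supplementary section determines the optimal interval, up to its endpoints.

## 1. The theorem

Consider the operator

$$
\mathcal Au=\mathcal A_0u-Vu,\qquad \mathcal A_0u=\sum_{h,k=1}^dD_h(B^{hk}D_ku),\qquad B^{hk}=q_{hk}I+A^{hk},
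$$

acting on functions $u:\mathbb R^d\to\mathbb C^m$. All coefficients are real. The scalars $q_{hk}$ and the $m\times m$ matrices $A^{hk}$ are $C^1$ functions, and the $m\times m$ matrix $V$ is in $L^\infty_{\rm loc}$.

Let $(\cdot,\cdot)$ be the Hermitian product of $\mathbb C^m$. At each point $x$, for $\xi,\eta\in(\mathbb C^m)^d$ and $t\in\mathbb R^d$, put

$$
q(\xi,\eta)=\sum_{h,k}q_{hk}(\xi^k,\eta^h),\qquad a(\xi,\eta)=\sum_{h,k}(A^{hk}\xi^k,\eta^h),\qquad b=q+a,
$$

$$
\|\xi\|^2=\operatorname{Re}q(\xi,\xi),\qquad |t|_Q^2=\sum_{h,k}q_{hk}t_ht_k .
$$

We assume the following, with positive constants $c_0,C,K$ independent of $x$. These are the hypotheses of [1, Theorem 3.4]. Throughout, references to [1] are to its arXiv version.

* **(H1)** $\|\xi\|^2>0$ for $\xi\neq0$, and $|\operatorname{Im}q(\xi,\xi)|\le c_0\|\xi\|^2$.
* **(H2)** $0\le\operatorname{Re}a(\xi,\xi)\le C\|\xi\|^2$ and $|\operatorname{Im}a(\xi,\xi)|\le C\|\xi\|^2$.
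* **(H3)** $\operatorname{Re}(Vz,z)\ge0$ for $z\in\mathbb C^m$.
* **(H4)** There is a positive $\psi\in C^1(\mathbb R^d)$, tending to $\infty$ at infinity, with $|\nabla\psi|_Q^2\le K(\psi\log\psi)^2$.

For $1<p<\infty$, let $\mathcal A_p$ be the realization of $\mathcal A$ in $L^p=L^p(\mathbb R^d;\mathbb C^m)$ with the maximal domain

$$
D(\mathcal A_p)=\{u\in L^p\cap W^{2,p}_{\rm loc}:\mathcal Au\in L^p\}.
$$

Set

$$
M=1+c_0+2C,\qquad \delta=\frac{p-(2C+1)|p-2|}{2}=\min\{1,p-1\}-C|p-2|.
$$

**Theorem.** *Assume (H1)–(H4) and $\delta>0$, that is,*

$$
\Big|\frac1p-\frac12\Big|<\frac1{2(2C+1)}.\tag{1}
$$

**(a)** *$\mathcal A_p$ generates a strongly continuous contraction semigroup on $L^p$, and $C_c^\infty$ is a core. The same holds on $L^p(\mathbb R^d;\mathbb R^m)$.*

**(b)** *If $|\operatorname{Im}(Vz,z)|\le c_V\operatorname{Re}(Vz,z)$ for a constant $c_V$ and all $z\in\mathbb C^m$, then the semigroup is analytic.*

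**(c)** *Suppose that $v\in C^1(\mathbb R^d)$ has positive infimum and that, for constants $c_1,\Gamma$ and all $z\in\mathbb R^m$,*

$$
(Vz,z)\ge v|z|^2,\qquad |Vz|\le c_1v|z|,\qquad |\nabla v|_Q\le\Gamma v^{3/2}.
$$

*If $\Lambda:=1-\dfrac{(p-1)^2\Gamma^2M^2}{4\delta}>0$, then*

$$
D(\mathcal A_p)=\{u\in W^{2,p}_{\rm loc}:\ vu\in L^p,\ \mathcal A_0u\in L^p\}.
$$

### Previous results

Angiuli, Lorenzi and Mangino [1, Theorems 3.4 and 3.6] obtained (a) and (b) for

$$
\Big|\frac1p-\frac12\Big|\le\frac1{2(4C+1)}.
$$

This closed interval lies inside (1).

Their Theorem 4.2 gives the domain in (c). It assumes $|\nabla v|_Q\le\gamma v^{3/2}+C_\gamma$, which implies our gradient bound with $\Gamma=\gamma+C_\gamma(\inf v)^{-3/2}$. With this $\Gamma$, their conditions on $p$ read

$$
\Theta:=\min\{1,p-1\}-2C-4C|p-2|>0,\qquad 1-\frac{(p-1)^2\Gamma^2M^2}{4\Theta}>0 .
$$

Since $\delta>\Theta$, the theorem above contains all three results of [1].

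The same authors later treated non-divergence systems with bounded diffusion coefficients [2]. They also used form methods to treat systems with lower-order terms, assuming that $(q_{hk})$ is symmetric and $V$ is sectorial [3]. Neither setting contains that of (a), and I know of no proof of the generation theorem in this generality other than the one in [1].

### What is new

The proof in [1] makes separate integral estimates for dissipativity, for the adjoint equation, for analyticity and for the domain. These involve case distinctions in $p$ and $C$, several Young parameters, and a constrained optimization in four variables. Its local regularity theory is a four-part proposition based on difference quotients and Miyazaki's resolvent theorem for systems with variable coefficients [8].

We keep the classical framework of Lumer–Phillips and duality, and replace those arguments by three observations.

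1. **The algebra is one identity.** Up to a positive factor, the derivative of $z\mapsto|z|^{p-2}z$ is $\frac p2I+\frac{p-2}2R$, where $R$ is a reflection. This gives the range (1) with no cases and no optimization (Lemma 1).
2. **One weighted inequality suffices.** Completing a square gives inequality (4) below, which has no gradient energy term. It therefore passes from test functions to $W^{2,p}_{\rm loc}$ by continuity. With cutoffs as weights, it shows that the *maximal* operator is dissipative, so no separate identification of the generator's domain is needed in (a). With the weight $v^{(p-1)/2}$, it gives (c).
3. **Constant-coefficient theory suffices for regularity.** One Neumann series gives what is needed (Lemma 3).

The first observation adapts the expression $\xi+(1-2/p)\bar\xi$ used by Carbonaro and Dragičević [4] to define $p$-ellipticity. Pointwise conditions of this kind for systems appear in [5, 6]. The use of first-order cutoffs for $L^p$-uniqueness is classical (see [10]), as is freezing coefficients. The weight used for (c) is the one in [1]. No result of [1] is used.

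### Standard tools

Write $Ju=|u|^{p-2}u$, with $J0=0$. The map $J:L^p\to L^{p'}$ is continuous. An operator $G$ in $L^p$ is *dissipative* if $\operatorname{Re}\int(Gu,Ju)\le0$ on its domain. In that case $\|u\|_p\le\|(1-G)u\|_p$. We use three textbook results.

* **Lumer–Phillips** [7, §II.3]. A closed, densely defined, dissipative operator $G$ generates a contraction semigroup if $1-G$ has dense range. Conversely, the generator of a contraction semigroup is dissipative, and its resolvent set contains $\{\operatorname{Re}\lambda>0\}$.
* **Analyticity** [7, Theorem II.4.6]. If $e^{\pm i\theta}G$ both generate bounded strongly continuous semigroups for some $\theta\in(0,\pi/2)$, then $G$ generates an analytic semigroup.
* **Fourier multipliers** [9, Chapters IV and V]. Let $1<r<\infty$ and $j\in\mathbb Z$. A smooth symbol $\mu$ with $|\partial^\alpha\mu(y)|\le c_\alpha(1+|y|)^{-|\alpha|}$ for all $\alpha$ defines a bounded operator on $W^{j,r}(\mathbb R^d)$ (Mikhlin). Also, $1-\Delta:W^{j,r}\to W^{j-2,r}$ is an isomorphism.

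## 2. The weighted inequality

Write $q=q_1+iq_2$ and $a=a_1+ia_2$ with Hermitian forms $q_j,a_j$. Then $q_1$ is the inner product of the norm $\|\cdot\|$. The norm of a Hermitian form is attained on the diagonal, so (H1) and (H2) give

$$
|a(\xi,\eta)|\le2C\|\xi\|\|\eta\|,\qquad |b(\xi,\eta)|\le M\|\xi\|\|\eta\|.\tag{2}
$$

**Lemma 1.** *Let $e\in\mathbb C^m$ with $|e|\le1$. Define real-linear maps on $(\mathbb C^m)^d$ by $(P\xi)^h=\operatorname{Re}(\xi^h,e)\,e$ and $T=I+(p-2)P$. Then*

$$
\operatorname{Re}b(\xi,T\xi)\ge\delta\|\xi\|^2,\qquad \|T\xi\|\le p\|\xi\|.
$$

*Proof.* Put $t_h=\operatorname{Re}(\xi^h,e)$ and $R=2P-I$. By the definitions,

$$
\operatorname{Re}q(\xi,P\xi)=\operatorname{Re}q(P\xi,\xi)=|t|_Q^2,\qquad \|P\xi\|^2=|e|^2|t|_Q^2 .
$$

Hence $\operatorname{Re}q(\xi,R\xi)=\operatorname{Re}q_1(\xi,R\xi)$ and $\|R\xi\|^2=\|\xi\|^2-4(1-|e|^2)|t|_Q^2\le\|\xi\|^2$. By Cauchy–Schwarz and (2),

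$$
|\operatorname{Re}b(\xi,R\xi)|\le(1+2C)\|\xi\|^2 .
$$

Also $\operatorname{Re}b(\xi,\xi)\ge\|\xi\|^2$ by (H2). Both claims now follow from

$$
T=\frac p2\,I+\frac{p-2}2\,R.\tag{3}
$$

∎

**Lemma 2.** *Let $\delta>0$ and let $w\in C^1(\mathbb R^d)$ be real-valued. For $u\in C_c^\infty$,*

$$
\operatorname{Re}\int w^2(\mathcal A_0u,Ju)\le\frac{M^2}{\delta}\int|\nabla w|_Q^2\,|u|^p,\tag{4}
$$

$$
\Big|\int(\mathcal A_0u,Ju)\Big|\le-\frac{pM}{\delta}\operatorname{Re}\int(\mathcal A_0u,Ju).\tag{5}
$$

*If $w$ has compact support, then (4) holds for all $u\in W^{2,p}_{\rm loc}$.*

*Proof.* Let $\varepsilon>0$ and $\rho=(|u|^2+\varepsilon)^{1/2}$. At each point, let $T$ be the map of Lemma 1 for $e=u/\rho$. The chain rule gives $\nabla(\rho^{p-2}u)=\rho^{p-2}T\nabla u$. Put $\xi=w\nabla u$ and $\eta=(uD_hw)_h$, so that $\|\eta\|=|u||\nabla w|_Q$. Integration by parts gives

$$
-\int w^2(\mathcal A_0u,\rho^{p-2}u)=\int\rho^{p-2}\big[b(\xi,T\xi)+2b(\xi,\eta)\big].
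$$

By Lemma 1 and (2), the real part of the bracket is at least

$$
\delta\|\xi\|^2-2M\|\xi\|\|\eta\|\ge-\frac{M^2}{\delta}\|\eta\|^2 .
$$

Therefore

$$
\operatorname{Re}\int w^2(\mathcal A_0u,\rho^{p-2}u)\le\frac{M^2}{\delta}\int|\nabla w|_Q^2\,\rho^{p-2}|u|^2 .
$$

Since $\rho^{p-2}|u|\le\rho^{p-1}$ and $u$ has compact support, dominated convergence gives (4) as $\varepsilon\to0$.

For $w=1$, the bracket is $b(\xi,T\xi)$, and

$$
|b(\xi,T\xi)|\le pM\|\xi\|^2\le\frac{pM}{\delta}\operatorname{Re}b(\xi,T\xi).
$$

This gives (5) with $\rho^{p-2}u$ in place of $Ju$, and we again let $\varepsilon\to0$.

Finally, if $w$ is supported in a ball $U$, both sides of (4) are continuous functions of $u\in W^{2,p}(U)$. Restrictions of test functions on $\mathbb R^d$ are dense in that space. ∎

## 3. Interior regularity

Multiplication by a $C_b^1$ function is bounded on $L^r$ and $W^{1,r}$ for $1<r<\infty$, and by duality on $W^{-1,r}$. So for coefficients $E=(E^{hk})\in C^1_b$, the operator $L_E=\sum D_h(E^{hk}D_k\,\cdot)$ satisfies

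$$
\|L_E\|_{W^{j,r}\to W^{j-2,r}}\le c\|E\|_{C^1_b},\qquad j=0,1,2.\tag{6}
$$

In particular, by localization, $\mathcal A_0u$ is a well-defined distribution for every $u\in L^r_{\rm loc}$.

**Lemma 3.** *Let $1<r<\infty$. If $u\in L^r_{\rm loc}$ and $\mathcal Au\in L^r_{\rm loc}$, then $u\in W^{2,r}_{\rm loc}$.*

*Proof.* Since $V$ is locally bounded, $\mathcal A_0u\in L^r_{\rm loc}$. Fix $x_0$ and put $B_0=B(x_0)$. By (H1) and (H2), the symbol $\sigma(y)=I+\sum B_0^{hk}y_hy_k$ of $1-L_{B_0}$ satisfies

$$
\operatorname{Re}(\sigma(y)z,z)\ge c(1+|y|^2)|z|^2
$$

for some $c>0$. Thus $\sigma(y)/(1+|y|^2)$ and its inverse satisfy Mikhlin's condition. It follows that $1-L_{B_0}:W^{j,r}\to W^{j-2,r}$ is an isomorphism for every $j$.

Let $U$ be the unit ball, choose $\chi\in C_c^\infty$ with $\chi=1$ on $U$, and put

$$
E(x)=B_0+\chi(x)\big(B(x_0+\tau x)-B_0\big).
$$

Then $\|E-B_0\|_{C_b^1}=O(\tau)$. By (6) and the Neumann series, we can fix $\tau>0$ such that

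$$
1-L_E:W^{j,r}\to W^{j-2,r}\quad\text{is bijective for }j=0,1,2.
$$

The function $\tilde u(x)=u(x_0+\tau x)$ satisfies $L_E\tilde u=f$ in $U$ for some $f\in L^r(U)$. For scalar $\zeta\in C_c^\infty(U)$, the product rule gives

$$
(1-L_E)(\zeta\tilde u)=\zeta(\tilde u-f)-\sum_{h,k}\Big[D_h\big(E^{hk}\tilde u\,D_k\zeta\big)+(D_h\zeta)E^{hk}D_k\tilde u\Big].
$$

Suppose that $j\in\{1,2\}$ and $\tilde u\in W^{j-1,r}_{\rm loc}(U)$. Then the right side lies in $W^{j-2,r}$, so it equals $(1-L_E)g$ for some $g\in W^{j,r}$. Injectivity on $L^r$ gives $\zeta\tilde u=g$. Hence $\tilde u\in W^{j,r}_{\rm loc}(U)$. Applying this with $j=1$ and then $j=2$ shows that $u$ is of class $W^{2,r}$ near $x_0$. ∎

## 4. Proof of the theorem

### Part (a)

*The maximal operator is dissipative.* Let $g=\log\log(3+\psi)$. Since $s|\log s|\le(3+s)\log(3+s)$ for $s>0$, (H4) gives $|\nabla g|_Q^2\le K$. Choose $\zeta\in C_c^\infty(\mathbb R)$ with $0\le\zeta\le1$ and $\zeta(0)=1$. The functions $w_n=\zeta(g/n)$ belong to $C_c^1$, tend to $1$ pointwise, and satisfy $\sup|\nabla w_n|_Q=O(1/n)$.

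For $u\in D(\mathcal A_p)$, (H3) and (4) give

$$
\operatorname{Re}\int w_n^2(\mathcal Au,Ju)\le\frac{c}{n^2}\|u\|_p^p .
$$

As $(\mathcal Au,Ju)\in L^1$, letting $n\to\infty$ shows that $\mathcal A_p$ is dissipative.

*Generation.* The formal adjoint

$$
\mathcal A^\dagger=\sum_{h,k}D_h\big((B^{kh})^TD_k\,\cdot\big)-V^T
$$

satisfies (H1)–(H4) with the same constants, and (1) is invariant under $p\mapsto p'$. So its maximal realization $\mathcal A^\dagger_{p'}$ is also dissipative. By the definition of the adjoint of an operator and Lemma 3,

$$
\mathcal A_p=\big(\mathcal A^\dagger_{p'}|_{C_c^\infty}\big)^*,\qquad \mathcal A^\dagger_{p'}=\big(\mathcal A_p|_{C_c^\infty}\big)^* .
$$

The first identity shows that $\mathcal A_p$ is closed. The second shows that the annihilator of $(1-\mathcal A)C_c^\infty$ in $L^{p'}$ is $\ker(1-\mathcal A^\dagger_{p'})$, which is $\{0\}$ by dissipativity. Thus $(1-\mathcal A)C_c^\infty$ is dense in $L^p$. By Lumer–Phillips, $\mathcal A_p$ generates a contraction semigroup.

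*The core.* Given $u\in D(\mathcal A_p)$, choose $u_n\in C_c^\infty$ with $(1-\mathcal A)u_n\to(1-\mathcal A)u$ in $L^p$. Dissipativity of $\mathcal A_p$ gives

$$
\|u_n-u\|_p\le\|(1-\mathcal A)(u_n-u)\|_p\to0 .
$$

So $u_n\to u$ in the graph norm.

Since $\mathcal A_p$ commutes with complex conjugation, so does its semigroup. The real statement follows by restriction and by taking real parts. ∎

### Part (b)

Let $N=\max\{pM/\delta,\,1+c_V\}$. By (5) and the assumption on $V$,

$$
\Big|\int(\mathcal Au,Ju)\Big|\le-N\operatorname{Re}\int(\mathcal Au,Ju)
$$

for $u\in C_c^\infty$. The core property extends this to $D(\mathcal A_p)$.

Put $\theta=1/N\in(0,1]$. Since $|e^{\pm i\theta}-1|\le1/N$, both operators $e^{\pm i\theta}\mathcal A_p$ are dissipative. Moreover,

$$
1-e^{\pm i\theta}\mathcal A_p=e^{\pm i\theta}(e^{\mp i\theta}-\mathcal A_p)
$$

is surjective by (a), because $\cos\theta>0$. So both operators generate contraction semigroups, and the semigroup generated by $\mathcal A_p$ is analytic. ∎

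### Part (c)

Since $V$ is real, $\operatorname{Re}(Vz,z)\ge v|z|^2$ and $|Vz|\le c_1v|z|$ hold for complex $z$ too. Take $w=v^{(p-1)/2}$, so that $|\nabla w|_Q^2\le\frac14(p-1)^2\Gamma^2v^p$. For $u\in C_c^\infty$, (4) and Hölder's inequality give

$$
\Lambda\|vu\|_p^p\le-\operatorname{Re}\int v^{p-1}(\mathcal Au,Ju)\le\|\mathcal Au\|_p\,\|vu\|_p^{p-1}.
$$

Thus $\Lambda\|vu\|_p\le\|\mathcal Au\|_p$. By the core property and Fatou's lemma, this holds for all $u\in D(\mathcal A_p)$. For such $u$, therefore, $vu\in L^p$ and $\mathcal A_0u=\mathcal Au+Vu\in L^p$. The reverse inclusion follows from $\inf v>0$ and $|Vu|\le c_1v|u|$. ∎

## 5. Supplement: the optimal range of exponents

The proof of the theorem is complete. This section shows that sharpening Lemma 1 alone gives the best possible interval, up to its endpoints.

**Proposition.** *Under (H1)–(H4), parts (a) and (b) hold whenever*

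$$
C\big(p+2|p-2|\big)<2(C+2)\sqrt{p-1}.\tag{7}
$$

*If the opposite strict inequality holds, then (a) fails for some constant-coefficient operator satisfying (H1)–(H4) with $d=1$, $m=2$ and $V=0$.*

We make no claim about equality in (7).

*Proof.* Put

$$
\phi_p=\arcsin|1-2/p|,\qquad F(\phi)=\cos\phi-C\sin\phi-C\sin^2(\phi/2).
$$

The function $F$ decreases on $[0,\pi/2]$. Since $\cos\phi_p=2\sqrt{p-1}/p$, the right side of (7) minus the left side equals $2pF(\phi_p)$.

*Sufficiency.* Let $T$ be as in Lemma 1 and let $\xi\ne0$. By (3),

$$
\big\|\tfrac2pT\xi-\xi\big\|\le\|\xi\|\sin\phi_p .
$$

So the angle $\phi$ between $\xi$ and $T\xi$, for the real inner product $\operatorname{Re}q_1$, is at most $\phi_p$. Write

$$
\frac{\xi}{\|\xi\|}=\alpha+\beta,\qquad\frac{T\xi}{\|T\xi\|}=\alpha-\beta .
$$

Then $\|\alpha\|=\cos(\phi/2)$ and $\|\beta\|=\sin(\phi/2)$. By (H2),

$$
\operatorname{Re}a(\alpha+\beta,\alpha-\beta)=a_1(\alpha,\alpha)-a_1(\beta,\beta)+2\operatorname{Im}a_2(\alpha,\beta)\ge-C\sin^2(\phi/2)-C\sin\phi .
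$$

The proof of Lemma 1 also gives $\operatorname{Re}q(\xi,T\xi)=\operatorname{Re}q_1(\xi,T\xi)$ and $\|T\xi\|\ge\min\{1,p-1\}\|\xi\|$. Hence, under (7),

$$
\operatorname{Re}b(\xi,T\xi)\ge F(\phi)\|\xi\|\|T\xi\|\ge F(\phi_p)\min\{1,p-1\}\|\xi\|^2 .
$$

So Lemma 1 holds with this positive constant in place of $\delta$. Since $\phi_{p'}=\phi_p$, the rest of the proof applies unchanged.

*Sharpness.* Suppose $F(\phi_p)<0$, so that $p\neq2$. Take $d=1$, $m=2$, $q_{11}=1$, $V=0$ and $\psi=2+x^2$. Let $e=(1,0)$ and $\xi=(1,\sqrt{p-1})$. On $\mathbb R^2$ we have $T=\operatorname{diag}(p-1,1)$, and the angle between $\xi$ and $T\xi$ is exactly $\phi_p$. With $\alpha,\beta\in\mathbb R^2$ as above, define

$$
A^{11}=C\begin{pmatrix}0&-1\\1&1\end{pmatrix}
$$

in the orthonormal basis $\alpha/|\alpha|,\ \beta/|\beta|$. Then (H1)–(H4) hold, and

$$
b(\xi,T\xi)=F(\phi_p)|\xi||T\xi|<0 .
$$

Choose $u_0\in C_c^\infty(\mathbb R;\mathbb R^2)$ equal to $e$ on $[-1,1]$, and a real nonzero $\chi\in C_c^\infty(-1,1)$. Put

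$$
u_n(x)=u_0(x)+n^{-1/2}\chi(x)\sin(nx)\,\xi .
$$

The contribution of $\{|x|>1\}$ to $\int(\mathcal Au_n,Ju_n)$ does not depend on $n$. On $[-1,1]$ we have $u_n\to e$ uniformly and $u_n'(\pm1)=0$. The derivative of $J$ at $e$ is $T$, so integration by parts gives

$$
\frac1n\int_{-1}^1(\mathcal Au_n,Ju_n)\longrightarrow-\frac12\,b(\xi,T\xi)\int\chi^2>0 .
$$

Thus $\mathcal A_p$ is not dissipative, and it cannot generate a contraction semigroup. ∎
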